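# Dual-Self Aggregation: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang (2024) characterized the rules for aggregating expert beliefs that satisfy Pareto, Monotonicity, and Weak Commutativity: they evaluate each act by a max-min of weighted averages of the experts' expected utilities. I give a short proof of this theorem under its original hypotheses. The proof consists of a rule for overwriting payoffs, one application of Weak Commutativity, and one separation in the plane. It invokes no representation theorem from decision theory.

## 1. Introduction

A decision-maker (DM) who consults several experts and then learns an event can pool their beliefs either before or after conditioning. When should the order be irrelevant? Yang (2024) proposes *Weak Commutativity*, which asks for irrelevance only when the experts agree about every state that the event rules out. The main theorem of that paper (its Theorem 3.3) says that, given two unanimity conditions, this axiom holds exactly when the DM evaluates acts by

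$$
\max_{\Lambda\in\boldsymbol{\Lambda}}\ \min_{\lambda\in\Lambda}\ \sum_{i=1}^n\lambda_i\,EU_{\mu_i}(f).
$$

Here $\mu_i$ is the belief of expert $i$, and $\boldsymbol{\Lambda}$ is a compact collection of convex sets of weights that depends on neither the beliefs nor the act.

The original proof has two substantial ingredients. One is a lemma on stochastic matrices, proved in a separate appendix, which shows that the DM's evaluation depends only on the experts' expected utilities. The other is the representation theorem of Chandrasekher, Frick, Iijima, and Le Yaouanq (2022), which is cited. This paper gives a proof that needs neither. The following example shows what replaces the first.

**Example.** (Overwriting Payoffs) Two experts value the act $(0,10,5)$, written in utils, at $2$ and $7$. Under other beliefs, they value the act $(9,1,4)$ at $2$ and $7$. Why must the DM assign the two acts the same value? Consider the sequence

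$$
(0,10,5)\to(0,10,7)\to(0,1,7)\to(9,1,7)\to(9,1,4).
$$

Each move leaves untouched a payoff of at most $2$ and a payoff of at least $7$. The experts' beliefs can be shifted onto those two states without altering their valuations, and by Monotonicity the shift does not alter the DM's valuation. The remaining state is then null for every expert, so by Pareto its payoff can be overwritten.

The proof has three parts. First, overwriting connects any two acts that receive the same expert valuations, which yields an aggregation functional $I$. Second, a single conditioning shows that $I$ commutes with shrinking and with adding constants. Third, for any two vectors $a$ and $b$, a separation in $\mathbb R^2$ gives one weight $\lambda$ with $\lambda\cdot a\ge I(a)$ and $\lambda\cdot b\le I(b)$. The max-min formula follows at once.

### 1.1 Literature Review

**Commutativity and Unanimity.** The requirement that pooling commute with updating goes back to Madansky (1964), and Genest (1984) showed how restrictive it is. Sets of weights over experts appear in Crès, Gilboa, and Vieille (2011) and, with varying profiles, in Hill (2012). The model, the theorem, and the plan of passing through an aggregation functional are Yang's. I know of no other proof of the theorem.

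My first step is in the spirit of the contagion arguments of Arrow (1963) and McConway (1981), where a third alternative is used to show that labels do not matter. Concentrating beliefs on a best and a worst state is already done in Appendix C of Yang (2024). That appendix goes on to compare acts through an auxiliary lemma with two cases and a chain of matrix identities, in which probabilities are halved and stakes doubled. I observe that concentrating and overwriting are enough, so no probability has to be computed. My second step uses Yang's three-state construction, but omits the analysis of the preference conditional on the complementary event.

**Max-min Representations.** It is known that a monotone, constant linear functional is a max-min of linear ones. Chandrasekher et al. (2022) prove this with Clarke differentials. The most direct earlier proof I know is that of Akian, Gaubert, and Hochart (2018, Theorem 3.10 and Corollary 3.11 in the arXiv version). It works in general spaces and builds an auxiliary sublinear function, to which it applies the Hahn–Banach theorem. The half-spaces of weights that I use come from these two papers, and the collection $\boldsymbol\Lambda$ that I use is the maximal one identified by Xia (2020, Theorem 4.1). I claim no novelty for this representation. I prove it in full, checking it on two vectors at a time so that only planar separation is needed.

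Section 2 describes the model, Section 3 states the theorem, and Section 4 discusses its hypotheses. Appendix A contains the complete proof.

## 2. Setup

The model is that of Yang (2024). The state space $\Omega=\{1,2,3,\dots\}$ is finite, with $|\Omega|\ge3$, and the set of experts is $N=\{1,\dots,n\}$. Payoffs lie in a convex set $X$. The DM's utility index $u:X\to\mathbb R$ is affine and unbounded in both directions, so $u(X)=\mathbb R$. An act is a map $f:\Omega\to X$, and $EU_\mu(f)=\sum_\omega\mu(\omega)u(f(\omega))$ for $\mu\in\Delta\Omega$. The act $fEh$ equals $f$ on the event $E$ and $h$ elsewhere.

**Definition 2.1.** An *aggregation rule* assigns to each profile $\boldsymbol\mu=(\mu_1,\dots,\mu_n)\in(\Delta\Omega)^n$ a continuous and monotone weak order $\succsim_{\boldsymbol\mu}$ on acts that ranks constant acts by $u$. I write $U_{\boldsymbol\mu}$ for its certainty-equivalent representation, so that $U_{\boldsymbol\mu}(x)=u(x)$ for $x\in X$.

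**Assumption 1.** (Regularity) For all profiles $\boldsymbol\mu,\boldsymbol\nu$ and acts $f,g$:

1. (Pareto) $U_{\boldsymbol\mu}(f)\ge U_{\boldsymbol\mu}(g)$ whenever $EU_{\mu_i}(f)\ge EU_{\mu_i}(g)$ for all $i$.
2. (Monotonicity) $U_{\boldsymbol\mu}(f)\ge U_{\boldsymbol\nu}(f)$ whenever $EU_{\mu_i}(f)\ge EU_{\nu_i}(f)$ for all $i$.

Suppose that $\mu_i(E)>0$ for all $i$. Then $\boldsymbol\mu^E$ denotes the profile of Bayesian posteriors given $E$. The DM's own preference is updated as follows.

**Definition 2.2.** The relation $f\succsim^E_{\boldsymbol\mu}g$ means that $fEh\succsim_{\boldsymbol\mu}gEh$ for all acts $h$.

## 3. Weak Commutativity and Dual-self Rules

### 3.1 The Axiom

**Axiom 1.** (Weak Commutativity) If $\mu_i(E)>0$ for all $i$, and $\mu_1(\omega)=\dots=\mu_n(\omega)$ for all $\omega\notin E$, then the relations $\succsim^E_{\boldsymbol\mu}$ and $\succsim_{\boldsymbol\mu^E}$ coincide.

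### 3.2 The Representation

Let $\mathcal K$ be the space of nonempty, closed, convex subsets of the simplex $\Delta N$, with the Hausdorff metric.

**Definition 3.1.** (Dual-self Aggregation) A rule is a *dual-self rule* if there is a nonempty compact $\boldsymbol\Lambda\subset\mathcal K$ such that, for all $\boldsymbol\mu$ and $f$,

$$
U_{\boldsymbol\mu}(f)=\max_{\Lambda\in\boldsymbol\Lambda}\ \min_{\lambda\in\Lambda}\ \sum_{i\in N}\lambda_i\,EU_{\mu_i}(f). \tag{1}
$$

**Theorem 3.1.** (Yang 2024) *A regular aggregation rule satisfies Weak Commutativity if and only if it is a dual-self rule.*

**Sketch of the Proof.** Overwriting payoffs, as in the Example, shows that $U_{\boldsymbol\mu}(f)=I(a)$, where $a$ lists the experts' expected utilities. Next, let every expert move the same probability to a state that was null. Weak Commutativity lets the DM replace the act by its old certainty equivalent on the old support, after which all experts value it equally. This gives $I(\beta a+c)=\beta I(a)+c$.

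Finally, consider the set of weights $\lambda$ with $\lambda\cdot a\ge I(a)$. Its minimum at $a$ is at least $I(a)$. If its minimum at some $b$ exceeded $I(b)$, a separating line in the plane would contradict the monotonicity of $I$. Hence $I$ is the upper envelope of these minima. The converse is a direct computation.

## 4. Discussion

The proof uses the third state twice: as the place where payoffs are overwritten, and as the state excluded by conditioning. The theorem fails without it. With $|\Omega|=2$ and $n\ge2$, consider the regular rule

$$
U_{\boldsymbol\mu}(f)=\log\Big(\frac1n\sum_{i\in N}e^{EU_{\mu_i}(f)}\Big).
$$

Weak Commutativity is trivial for $E=\Omega$. For a singleton $E$ it applies only when all experts hold the same belief, and then it holds as well. Now let expert 1 be sure of state 1 and let the others be sure of state 2. An act with utilities $(t,0)$ has value $\log\big((e^t+n-1)/n\big)$. This is not linear in $t>0$, as (1) would require.

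## Appendix A. Proof of Theorem 3.1

I use two textbook facts (Schneider 2014, Sections 1.3 and 1.8).

- *Separation.* If $C,Q\subset\mathbb R^2$ are nonempty, disjoint, and convex, with $C$ compact and $Q$ closed, then $\max_C\ell<\inf_Q\ell$ for some linear function $\ell$.
- *Blaschke's selection theorem.* The space $\mathcal K$ is compact.

Fix a regular rule. By Pareto, an act matters only through its utilities, and $u(X)=\mathbb R$. I therefore identify acts with vectors $v\in\mathbb R^\Omega$. Write $\boldsymbol\mu\cdot v=(\mu_i\cdot v)_{i\in N}$. A real number also denotes the corresponding constant act or constant vector. For example, $v\{s\}c$ pays $v_s$ in state $s$ and $c$ elsewhere. For $a\in\mathbb R^N$, let $\underline a=\min_ia_i$ and $\bar a=\max_ia_i$.

Steps 1–3 prove the "only if" side, and Step 4 proves the "if" side.

### Step 1: Overwriting Payoffs

An ordered pair $(s,t)$ of distinct states is an *$a$-bracket* of $v$ if $v_s\le\underline a$ and $\bar a\le v_t$. In that case every $a_i$ is a convex combination of $v_s$ and $v_t$, so

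$$
\boldsymbol\rho\cdot v=a\quad\text{for some profile }\boldsymbol\rho\text{ supported on }\{s,t\}. \tag{2}
$$

Conversely, if $\boldsymbol\mu\cdot v=a$ for some $\boldsymbol\mu$, then a worst and a best state of $v$ form an $a$-bracket. (If $v$ is constant, any two states do.)

**Lemma A.1.** *There is a function $I:\mathbb R^N\to\mathbb R$ such that $U_{\boldsymbol\mu}(v)=I(\boldsymbol\mu\cdot v)$ for all $\boldsymbol\mu$ and $v$.*

*Proof.* Fix $a$, and say "bracket" for $a$-bracket. For an act $v$ that has a bracket, let $\varphi(v)=U_{\boldsymbol\mu}(v)$, where $\boldsymbol\mu$ is any profile with $\boldsymbol\mu\cdot v=a$. By Monotonicity, the choice of $\boldsymbol\mu$ is immaterial. It suffices to show that $\varphi$ is constant, since its value can then be taken as $I(a)$.

*Two acts that agree on a bracket have the same value of $\varphi$.* Indeed, the profile $\boldsymbol\rho$ in (2) gives both acts the vector of expected utilities $a$, so Pareto applies.

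Let $(s,t)$ be a bracket of $v$, and let $r$ be a third state. The act $v\{s,t\}\bar a$ agrees with $v$ on the bracket $(s,t)$, and with $v\{s\}\bar a$ on the bracket $(s,r)$. Likewise, $v\{s,t\}\underline a$ agrees with $v$ on $(s,t)$, and with $v\{t\}\underline a$ on $(r,t)$. Hence

$$
\varphi(v)=\varphi(v\{s\}\bar a)=\varphi(v\{t\}\underline a)\qquad\text{whenever }(s,t)\text{ is a bracket of }v. \tag{3}
$$

Now let $v$ and $w$ have brackets $(s,t)$ and $(s',t')$, and choose a state $k\notin\{s,s'\}$. The acts $v\{s\}\bar a$ and $w\{s'\}\bar a$ both pay $\bar a$ in state $k$, and they have brackets $(s,k)$ and $(s',k)$ respectively. Each of the following equalities is therefore an instance of (3):

$$
\varphi(v)=\varphi(v\{s\}\bar a)=\varphi(\bar a\{k\}\underline a)=\varphi(w\{s'\}\bar a)=\varphi(w).\qquad\blacksquare
$$

### Step 2: Conditioning Once

From here through Step 3, assume Weak Commutativity.

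**Lemma A.2.** *If $a\le b$, then $I(a)\le I(b)$. Moreover,*

$$
I(\beta a+c)=\beta I(a)+c\qquad\text{for all }a\in\mathbb R^N,\ \beta\in[0,1),\ c\in\mathbb R. \tag{4}
$$

*Proof.* Suppose $a\le b$, and take an act $v$ with $v_1=\underline a$ and $v_2=\bar b$. By (2), there are profiles under which $v$ has expected utilities $a$ and $b$. Monotonicity gives $I(a)\le I(b)$.

Constant acts give $I(c)=c$, which is (4) for $\beta=0$. For $\beta\in(0,1)$, let $E=\{1,2\}$ and take an act $v$ with

$$
(v_1,v_2,v_3)=\Big(\underline a,\ \bar a,\ \frac{c}{1-\beta}\Big).
$$

By (2), there is a profile $\boldsymbol\rho$ supported on $E$ with $\boldsymbol\rho\cdot v=a$. Set $\mu_i=\beta\rho_i+(1-\beta)\delta_3$, where $\delta_3$ is the point mass on state 3. These beliefs agree outside $E$, and $\boldsymbol\mu^E=\boldsymbol\rho$.

Under $\boldsymbol\rho$, the act $v$ is indifferent to the constant $z=I(a)$. Weak Commutativity, with $h=v$ in Definition 2.2, gives $v\sim_{\boldsymbol\mu}zEv$. Since $\boldsymbol\mu\cdot v=\beta a+c$, while $\boldsymbol\mu\cdot(zEv)$ is the constant $\beta z+c$, this is (4). $\blacksquare$

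### Step 3: Separation in the Plane

**Lemma A.3.** *For all $a,b\in\mathbb R^N$, some $\lambda\in\Delta N$ satisfies $\lambda\cdot a\ge I(a)$ and $\lambda\cdot b\le I(b)$.*

*Proof.* Otherwise the polygon

$$
C=\big\{\big(\lambda\cdot a-I(a),\ \lambda\cdot b-I(b)\big):\lambda\in\Delta N\big\}
$$

misses the quadrant $Q=\{(\xi,\eta):\xi\ge0\ge\eta\}$. Separate them by $\ell(\xi,\eta)=p\xi-q\eta$. Since $\ell$ is bounded below on $Q$, we have $p,q\ge0$ and $\inf_Q\ell=0$. Rescale so that $p,q<1$, and put $\varepsilon=-\max_C\ell>0$. Taking $\lambda$ to be each unit vector in turn gives

$$
p\,\big(a-I(a)\big)+\varepsilon\ \le\ q\,\big(b-I(b)\big).
$$

By (4), $I$ equals $\varepsilon$ at the left-hand vector and $0$ at the right-hand vector. This contradicts the monotonicity of $I$. $\blacksquare$

Define

$$
\boldsymbol\Lambda=\Big\{\Lambda\in\mathcal K:\ \min_{\lambda\in\Lambda}\lambda\cdot b\le I(b)\ \text{ for all }b\in\mathbb R^N\Big\}.
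$$

For each $b$, the map $\Lambda\mapsto\min_{\lambda\in\Lambda}\lambda\cdot b$ is $\|b\|$-Lipschitz in the Hausdorff metric. So $\boldsymbol\Lambda$ is closed in $\mathcal K$, and hence compact.

Given $a$, consider the closed convex set $\Lambda_a=\{\lambda\in\Delta N:\lambda\cdot a\ge I(a)\}$. By Lemma A.3, it is nonempty and belongs to $\boldsymbol\Lambda$. The minimum of $\lambda\cdot a$ is at least $I(a)$ over $\Lambda_a$, and at most $I(a)$ over every member of $\boldsymbol\Lambda$. Thus

$$
I(a)=\max_{\Lambda\in\boldsymbol\Lambda}\ \min_{\lambda\in\Lambda}\ \lambda\cdot a,
$$

and Lemma A.1 gives (1).

### Step 4: The "if" Side

Assume (1), and let $\boldsymbol\mu$ and $E$ satisfy the hypothesis of Axiom 1. Neither $\alpha=\mu_i(E)>0$ nor $\kappa(h)=\sum_{\omega\notin E}\mu_i(\omega)h_\omega$ depends on $i$. For all acts $v$ and $h$, we have $\boldsymbol\mu\cdot(vEh)=\alpha\,(\boldsymbol\mu^E\cdot v)+\kappa(h)$. Since weights sum to one, (1) yields

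$$
U_{\boldsymbol\mu}(vEh)=\alpha\,U_{\boldsymbol\mu^E}(v)+\kappa(h).
$$

Hence $vEh\succsim_{\boldsymbol\mu}wEh$ for all $h$ if and only if $v\succsim_{\boldsymbol\mu^E}w$, which is Weak Commutativity. $\blacksquare$
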